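\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\p}{Painlev\'e}

\begin{document}

\title[Rational solutions of $A_{2n}$-Painlev\'e systems]{An elementary proof of the classification of rational solutions of $A_{2n}$-Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

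\begin{abstract}
G\'omez-Ullate, Grandati and Milson showed that the rational solutions of the $A_{2n}$-\p\ system are given by Wronskians of Hermite polynomials and are indexed by oddly coloured integer sequences. Their argument rests on Oblomkov's classification of monodromy-free potentials. We give a short, self-contained proof in which monodromy does not appear. Three Laurent coefficients at infinity yield a sum rule for the associated dressing chain. Once B\"acklund transformations have made all the parameters of the chain non-positive, the terms of this sum have the same sign, and the solution is forced to be linear. The Wronskian representation and the generation of all rational solutions from seed solutions follow together.

\bigskip
\noindent\textbf{Keywords.} \p\ equations, Noumi--Yamada systems, dressing chains, B\"acklund transformations, Maya diagrams, Hermite polynomials.
\end{abstract}

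\maketitle
\tableofcontents

\section{Introduction}

The fourth \p\ equation has rational solutions only for exceptional values of its parameters. In symmetric form, it is the case $n=1$ of the $A_{2n}$-\p\ system of Noumi and Yamada \cite{NY},
\begin{equation}\label{eq:NY}
 f_i'+f_i\sum_{j=1}^{n}\bigl(f_{i+2j-1}-f_{i+2j}\bigr)=\alpha_i,\qquad
 \sum_{i=0}^{2n}f_i=z,\qquad \sum_{i=0}^{2n}\alpha_i=1,
\end{equation}
with indices taken modulo $2n+1$. This system is equivalent to the odd-cyclic dressing chain of Veselov and Shabat \cite{VS}, whose B\"acklund transformations were described by Adler \cite{A93,A94}.

Murata \cite{Mu} classified the rational solutions for $n=1$, and Matsuda \cite{Ma} did so for $n=2$. For arbitrary $n$, Clarkson, G\'omez-Ullate, Grandati and Milson \cite{CGGM} built rational solutions from cyclic Maya diagrams and conjectured that there are no others. The last three authors proved this in \cite{GGM}, where they also indexed the solutions by oddly coloured sequences.

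The proof in \cite{GGM}, which is the only one we know for general $n$, follows a route opened by Veselov \cite{V}. It first establishes a hierarchy of residue conditions at every pole. The criterion of Duistermaat and Gr\"unbaum \cite{DG} then shows that the potentials of the chain have trivial monodromy, and Oblomkov's theorem \cite{O} identifies them as Darboux transforms of the harmonic oscillator. Finally, all quasi-rational eigenfunctions of these potentials are determined, and the cyclic Maya diagrams are listed by genus and interlacing.

Our purpose is to prove the same theorem while keeping only the first residue condition from this list. That condition attaches to each potential an integer $d_i\ge0$, which counts its poles. We show that the parameters $a_i$ of the chain obey a sum rule
\[
 \sum_{i=0}^{2n} a_i\,(24\,d_{i+1}+q_i)=0
\]
with explicit integers $q_i\geq 0$. B\"acklund transformations make every $a_i$ non-positive, and the sum rule then leaves no room for poles. Apart from the classical formulas for Hermite polynomials, everything we use is proved below.

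The closest precedent for this strategy is Matsuda's work \cite{Ma} on $A_4$. He also moves the parameters into a fundamental domain, and he compares the residues of a Hamiltonian at finite points and at infinity, treating the possible pole patterns one by one. What is new here is the sum rule and the positivity argument drawn from it, which cover all $n$ and all patterns at once. Following degrees along a Weyl group orbit is also familiar from the populations of Mukhin and Varchenko \cite{MV}, recently applied to a different class of Schr\"odinger operators by Grigorev and Mukhin \cite{GM}. The auxiliary statements we need are known, and are attributed where they occur.

Section~\ref{sec:chains} passes from \eqref{eq:NY} to dressing chains and fixes the scale of $z$. Section~\ref{sec:Maya} constructs the solution attached to a cycle of Maya diagrams. Section~\ref{sec:char} is the core of the paper: it proves the sum rule and deduces that the construction gives every rational solution. The classification, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:class}. Section~\ref{sec:summary} comments on even periods.

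\section{Dressing chains and their normalization}\label{sec:chains}

Throughout, $p=2n+1\ge3$ and $D=d/dz$.

\begin{definition}
A \emph{rational solution of the $p$-cyclic dressing chain with shift $\Delta\ne0$} is a pair $(\bw|\ba)$ of $p$-periodic sequences $w_i\in\C(z)$, $a_i\in\C$, $i\in\Z$, such that
\begin{gather}
 (w_i+w_{i+1})'+w_{i+1}^2-w_i^2=a_i,\label{eq:chain}\\
 w_0+\dots+w_{p-1}=-\tfrac12\Delta z.\label{eq:sum}
\end{gather}
\end{definition}

Summing \eqref{eq:chain} over a period gives $a_0+\dots+a_{p-1}=-\Delta$. As $p$ is odd, the substitution $f_i=w_i+w_{i+1}$ is invertible, and it turns the alternating sum in \eqref{eq:NY} into $w_{i+1}-w_i$. Hence \eqref{eq:NY} is the dressing chain with $\Delta=-1$ and $a_i=\alpha_i$. Different shifts are related by the scaling
\begin{equation}\label{eq:scale}
 w_i(z)\mapsto \kappa\, w_i(\kappa z),\qquad a_i\mapsto\kappa^2a_i,\qquad \Delta\mapsto\kappa^2\Delta,\qquad \kappa\ne0 .
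\end{equation}
The behaviour at infinity singles out a preferred scale (compare \cite{V} and \cite[\S4]{GGM}).

\begin{prop}\label{prop:inf}
For every rational solution there are unique signs $\sigma_i=\pm1$ and a unique $A\neq0$ such that
\[
 w_i=\sigma_iAz+O(z^{-1})\quad (z\to\infty),\qquad k:=-(\sigma_0+\dots+\sigma_{p-1})>0 .
\]
Moreover, $k\in\{1,3,\dots,p\}$ and $\Delta=2kA$.
\end{prop}

\begin{proof}
Let $r$ be the highest order of a pole of the $w_i$ at infinity, and let $e_i$ be the coefficient of $z^r$ in $w_i$. By \eqref{eq:sum} we have $r\ge1$, so the terms of order $z^{2r}$ in \eqref{eq:chain} give $e_{i+1}^2=e_i^2$. An odd number of non-zero numbers that agree up to sign cannot add up to zero. Therefore \eqref{eq:sum} forces $r=1$, and we can write $e_i=\sigma_iA$ with $k>0$ in exactly one way.

Let $\beta_i$ be the constant term of $w_i$ at infinity. The terms of order $z$ in \eqref{eq:chain} show that $\beta=\sigma_i\beta_i$ does not depend on $i$. Now \eqref{eq:sum} gives $\Delta=2kA$ and $0=\sum\beta_i=-k\beta$.
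\end{proof}

\begin{definition}
A rational solution is \emph{normalized} if $A=1$. Equivalently, $\Delta>0$ and $w_i\sim\pm z$ at infinity for one, and hence every, index $i$.
\end{definition}

\begin{remark}\label{rem:norm}
The scaling \eqref{eq:scale} preserves $k$ and multiplies $A$ by $\kappa^2$, so every rational solution can be normalized. This choice of scale is implicit when \cite{GGM} speaks of solutions with shift $\Delta=2k$. It cannot be omitted: $\bw=(-3z,3z,-3z)$ has shift $6$, but it is a rescaled solution with $k=1$.
\end{remark}

Given a solution, choose constants $\lambda_i$, $i\in\Z$, with $a_i=\lambda_i-\lambda_{i+1}$. Then $\lambda_{i+p}=\lambda_i+\Delta$, and \eqref{eq:chain} says precisely that there are \emph{potentials} $U_i$ with
\begin{equation}\label{eq:Ric}
 w_i'+w_i^2=U_i-\lambda_i,\qquad -w_i'+w_i^2=U_{i+1}-\lambda_i .
\end{equation}

\section{Maya cycles and Hermite pseudo-Wronskians}\label{sec:Maya}

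This section recalls the construction of solutions in \cite{CGGM,GGM}, with proofs. We write $\doteq$ for equality up to a non-zero constant factor, $\ominus$ for the symmetric difference of sets, and $\Z_-$ for the set of negative integers.

\subsection{Maya diagrams}

\begin{definition}
A \emph{Maya diagram} is a set $M\subset\Z$ for which $M\ominus\Z_-$ is finite. Its \emph{index} is $s_M=|M\setminus\Z_-|-|\Z_-\setminus M|$, and its \emph{flip} at $m\in\Z$ is $\phi_m(M)=M\ominus\{m\}$. It is in \emph{standard form} if $\min(\Z\setminus M)=0$.
\end{definition}

Let $H_m$ be the Hermite polynomials, put $\widetilde H_m(z)=\mathrm{i}^{-m}H_m(\mathrm{i}z)$, and set
\[
 \psi_m=H_m\,e^{-z^2/2}\quad(m\ge0),\qquad \psi_m=\widetilde H_{-m-1}\,e^{z^2/2}\quad(m<0).
\]
These functions satisfy $-\psi_m''+z^2\psi_m=(2m+1)\psi_m$ and the ladder relations
\begin{equation}\label{eq:ladder}
 (D+z)\psi_{m+1}\doteq\psi_m,\qquad (D-z)\psi_m\doteq\psi_{m+1},\qquad m\neq-1 .
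\end{equation}
For a Maya diagram $M$ define
\[
 W_M=\Wr[\psi_m: m\in M\ominus\Z_-]=e^{-s_Mz^2/2}H_M,\qquad U_M=z^2-2(\log W_M)'',
\]
where the indices are in increasing order and the empty Wronskian is $1$. Taking the exponential out of each column shows that $H_M$ is a polynomial. It is non-zero because the $\psi_m$ are linearly independent. This is the \emph{Hermite pseudo-Wronskian} of \cite{Durfee}.

Part (i) of the next statement is the Darboux--Crum formula \cite{Crum}, and part (ii) is the translation invariance found in \cite{Durfee}.

\begin{prop}\label{prop:W}
Let $M$ be a Maya diagram.
\begin{enumerate}
\item[(i)] If $N=\phi_m(M)$ and $w=(\log (W_N/W_M))'$, then
\[
 w'+w^2=U_M-(2m+1),\qquad -w'+w^2=U_N-(2m+1).
\]
\item[(ii)] $W_{M+1}\doteq e^{-z^2/2}\,W_M$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts come from the identity
\begin{equation}\label{eq:Wr}
 \Wr[g,h_1,\dots,h_r]=g\,\Wr[Bh_1,\dots,Bh_r],\qquad B=D-g'/g,
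\end{equation}
whose two sides equal $g^{r+1}\Wr[(h_1/g)',\dots,(h_r/g)']$.

(i) If $g$ is a formal eigenfunction of $-D^2+U$, then $B$ intertwines this operator with $-D^2+U-2(\log g)''$. By \eqref{eq:Wr} and induction on $r$, if $g_1,\dots,g_r,h$ are independent eigenfunctions for $U$, then $\Wr[g_1,\dots,g_r,h]/\Wr[g_1,\dots,g_r]$ is an eigenfunction for $U-2(\log\Wr[g_1,\dots,g_r])''$, with the same eigenvalue as $h$. Statement (i) is symmetric in $M$ and $N$, so we may suppose that $m\notin M\ominus\Z_-$. Then $W_N/W_M$ is an eigenfunction for $U_M$ with eigenvalue $2m+1$, which is the first equation. The second follows from $U_N=U_M-2w'$.

(ii) Let $K=(M\ominus\Z_-)\setminus\{-1\}$. If $-1\in M$, the index sets of $W_M$ and $W_{M+1}$ are $K$ and $\{0\}\cup(K+1)$; apply \eqref{eq:Wr} with $g=\psi_0=e^{-z^2/2}$ and use \eqref{eq:ladder}. If $-1\notin M$, they are $\{-1\}\cup K$ and $K+1$; do the same with $g=\psi_{-1}=e^{z^2/2}$.
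\end{proof}

In particular $H_{M+1}\doteq H_M$. Translating $M$ to standard form therefore expresses $H_M$, up to a constant, as an ordinary Wronskian of Hermite polynomials.

\subsection{Maya cycles}

\begin{definition}
Let $k\geq1$. A \emph{$(p,k)$ Maya cycle} is a sequence $\bM=(M_i)_{i\in\Z}$ of Maya diagrams such that, for some integers $\mu_i$,
\[
 M_{i+1}=\phi_{\mu_i}(M_i),\qquad M_{i+p}=M_i+k .
\]
The $\mu_i$ form its \emph{flip sequence}; they satisfy $\mu_{i+p}=\mu_i+k$.
\end{definition}

Such a sequence is determined by $M_0,\dots,M_p$, which is how it is recorded in \cite{GGM}.

\begin{prop}\label{prop:construct}
If $\bM$ is a $(p,k)$ Maya cycle, then
\begin{equation}\label{eq:sol}
 w_i=\Bigl(\log\frac{W_{M_{i+1}}}{W_{M_i}}\Bigr)'
 =\sigma_iz+\frac{H_{M_{i+1}}'}{H_{M_{i+1}}}-\frac{H_{M_i}'}{H_{M_i}},\qquad a_i=2(\mu_i-\mu_{i+1})
\end{equation}
is a normalized rational solution with shift $2k$. Here $\sigma_i=1$ if $\mu_i\in M_i$, and $\sigma_i=-1$ otherwise. All the translates $\bM+j=(M_i+j)_{i\in\Z}$ give the same solution.
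\end{prop}

\begin{proof}
Proposition~\ref{prop:W}(i) gives \eqref{eq:Ric} with $U_i=U_{M_i}$ and $\lambda_i=2\mu_i+1$. By part (ii), translations do not change the $w_i$. In particular $w_{i+p}=w_i$. Part (ii) also gives $w_0+\dots+w_{p-1}=(\log(W_{M_0+k}/W_{M_0}))'=-kz$.
\end{proof}

\begin{example}\label{ex:linear}
Every normalized solution of the form $w_i=\sigma_iz$ comes from a Maya cycle. Indeed, choose integers $\ell_i$ with $\ell_{i+1}=\ell_i-\sigma_i$, so that $\ell_{i+p}=\ell_i+k$. The diagrams $M_i=\Z_-+\ell_i$ form a $(p,k)$ Maya cycle with $W_{M_i}\doteq e^{-\ell_iz^2/2}$. Formula \eqref{eq:sol} returns the given $w_i$, and these determine the $a_i$ through \eqref{eq:chain}.
\end{example}

\section{A sum rule and the characterization of rational solutions}\label{sec:char}

We now prove the converse of Proposition~\ref{prop:construct} by reducing an arbitrary solution to Example~\ref{ex:linear}.

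\subsection{The sum rule}

All that we need to know about finite poles is the following lemma of Veselov \cite[\S2]{V}.

\begin{lem}\label{lem:poles}
Let $(\bw|\ba)$ be a rational solution and $\zeta\in\C$. Each $w_i$ has at most a simple pole at $\zeta$, with integer residue, and $\Res_\zeta w_i^2=0$.
\end{lem}

\begin{proof}
Let $r$ be the highest order of a pole of the $w_i$ at $\zeta$. If $r\geq2$, then $2r>r+1$, and \eqref{eq:chain} shows that the coefficients of $(z-\zeta)^{-r}$ in the $w_i$ agree up to sign. As $p$ is odd their sum is non-zero, contrary to \eqref{eq:sum}. Thus $w_i=m_i(z-\zeta)^{-1}+\beta_i+O(z-\zeta)$, and the polar part of \eqref{eq:chain} gives
\[
 (m_{i+1}+m_i)(m_{i+1}-m_i-1)=0,\qquad m_{i+1}\beta_{i+1}=m_i\beta_i .
\]
Both possible steps, $m\mapsto-m$ and $m\mapsto m+1$, multiply $\sin\pi m$ by $-1$. Going once around the odd cycle gives $\sin\pi m_i=0$, so $m_i\in\Z$. If no $m_i$ were zero, every step would also reverse the sign of $(-1)^mm$, which is impossible on an odd cycle. Hence some $m_i$ vanishes, and so does the common value of $\Res_\zeta w_i^2=2m_i\beta_i$.
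\end{proof}

Let $(\bw|\ba)$ be normalized, and put $m_{i,\zeta}=\Res_\zeta w_i$. By \eqref{eq:Ric} and Lemma~\ref{lem:poles},
\[
 U_i=\text{polynomial}+\sum_\zeta\frac{m_{i,\zeta}(m_{i,\zeta}-1)}{(z-\zeta)^2}.
\]
Let $2d_i$ be the sum of the numerators, which is also the coefficient of $z^{-2}$ in the expansion of $U_i$ at infinity. Since $m(m-1)\ge0$ for every integer $m$,
\begin{equation}\label{eq:dpos}
 d_i\ge0,\quad\text{with equality only if $U_i$ is a polynomial.}
\end{equation}
Next, let $b_i$ and $c_i$ be the coefficients of $z^{-1}$ and $z^{-3}$ in the expansion of $w_i$ at infinity. Then $b_i=\sum_\zeta m_{i,\zeta}$ is an integer, so
\[
 u_i=\sigma_i(2b_i+1),\qquad v_i=\sigma_i(2b_i-1)
\]
are odd integers. They are the constant terms at infinity of $w_i'+w_i^2$ and $-w_i'+w_i^2$, respectively. The constant term of \eqref{eq:chain} and the $z^{-2}$ terms of \eqref{eq:Ric} read
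\begin{gather}
 a_i=u_{i+1}-v_i,\label{eq:a}\\
 2d_i=b_i^2-b_i+2\sigma_ic_i,\qquad 2d_{i+1}=b_i^2+b_i+2\sigma_ic_i .\label{eq:d}
\end{gather}
In particular, the $a_i$ are integers and $d_{i+1}-d_i=b_i$.

\begin{prop}[Sum rule]\label{prop:sumrule}
Every normalized rational solution satisfies
\begin{equation}\label{eq:sumrule}
 \sum_{i=0}^{p-1}a_i\,(24\,d_{i+1}+q_i)=0,\qquad q_i=u_{i+1}^2+u_{i+1}v_i+v_i^2-1 .
\end{equation}
\end{prop}

\begin{proof}
From the definition of $u_i,v_i$ and from \eqref{eq:d},
\begin{align*}
 (u_i^3-u_i)-(v_i^3-v_i)&=24\,\sigma_ib_i^2,\\
 u_id_i-v_id_{i+1}&=\sigma_i\,(d_i+d_{i+1}-2b_i^2)=2c_i-\sigma_ib_i^2 .
\end{align*}
With $E(t,d)=t^3-t+24\,td$, these combine to give
\[
 E(u_i,d_i)-E(v_i,d_{i+1})=48\,c_i .
\]
By \eqref{eq:sum}, the $c_i$ add up to zero over a period. Summing, and shifting the index in the first term, we obtain
\[
 \sum_{i=0}^{p-1}\bigl(E(u_{i+1},d_{i+1})-E(v_i,d_{i+1})\bigr)=0 .
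\]
The $i$-th summand factors as $(u_{i+1}-v_i)(24\,d_{i+1}+q_i)$, and \eqref{eq:a} finishes the proof.
\end{proof}

\begin{prop}\label{prop:rigid}
If a normalized rational solution has $a_i\le0$ for all $i$, then $w_i=\sigma_iz$ for all $i$.
\end{prop}

\begin{proof}
The integer $q_i+1$ is at least $\tfrac34u_{i+1}^2>0$. Hence $q_i\ge0$, and $q_i=0$ implies $u_{i+1}=\pm1$. Together with \eqref{eq:dpos}, this shows that every term of \eqref{eq:sumrule} is non-positive, so every term vanishes.

Call an index $i$ \emph{good} if $d_i=0$ and $u_i=\pm1$. We have just seen that $i+1$ is good whenever $a_i<0$. Since $a_0+\dots+a_{p-1}=-2k<0$, there is a good index.

Suppose that $i$ is good. From $u_i=\pm1$ we get $b_i\in\{0,-1\}$, while $b_i=d_{i+1}-d_i=d_{i+1}\ge0$. Thus $b_i=d_{i+1}=0$ and $v_i=\pm1$. If $a_i=0$, then $u_{i+1}=v_i$ by \eqref{eq:a}, so $i+1$ is good. If $a_i<0$, we already know that $i+1$ is good. By periodicity, all indices are good.

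By \eqref{eq:dpos}, every $U_i$ is a polynomial, and so is $2w_i'=U_i-U_{i+1}$. Hence $w_i$ has no finite poles, and Proposition~\ref{prop:inf} gives $w_i=\sigma_iz$.
\end{proof}

\subsection{Reduction by B\"acklund transformations}

Fix $i$ with $a_i\ne0$ and put $f=w_i+w_{i+1}$. The $i$-th equation of the chain is
\begin{equation}\label{eq:f}
 f'+f\,(w_{i+1}-w_i)=a_i,
\end{equation}
so $f\neq0$. The B\"acklund transformation $\bs_i$ of \cite{A93,NY} is
\[
 \hat w_i=w_i+\frac{a_i}{f},\qquad \hat w_{i+1}=w_{i+1}-\frac{a_i}{f},\qquad
 \hat a_i=-a_i,\qquad \hat a_{i\pm1}=a_{i\pm1}+a_i ,
\]
with indices read modulo $p$ and all other entries unchanged. Its effect on the constants $\lambda_j$ is to exchange $\lambda_j$ and $\lambda_{j+1}$ for every $j\equiv i \pmod p$. Its action on Maya cycles was identified in \cite[\S7]{GGM}.

\begin{lem}\label{lem:BT}
The map $\bs_i$ is an involution of the set of normalized rational solutions with shift $2k$ and $a_i\ne0$. If such a solution comes from a Maya cycle, then so does its image.
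\end{lem}

\begin{proof}
For $g=a_i/f$, equation \eqref{eq:f} becomes $g'+g^2=g\,(w_{i+1}-w_i)$. Therefore
\[
 \hat w_i'+\hat w_i^2=w_i'+w_i^2+a_i,\qquad
 -\hat w_{i+1}'+\hat w_{i+1}^2=-w_{i+1}'+w_{i+1}^2-a_i,
\]
which gives equations $i-1$ and $i+1$ of the new chain. Equation $i$ holds because $f$ is unchanged, so that the left side of \eqref{eq:f} drops by $2fg=2a_i$. The sum \eqref{eq:sum} and the function $w_{i+2}$ are unchanged, so the new solution is normalized with shift $2k$. A second application of $\bs_i$ uses $-g$ in place of $g$, and undoes the first.

Suppose that $(\bw|\ba)$ comes from $\bM$. For every $j\equiv i\pmod p$, perform the flips at $\mu_j$ and $\mu_{j+1}$ in the opposite order; that is, replace $M_{j+1}$ by $\phi_{\mu_{j+1}}(M_j)$. The result is a $(p,k)$ Maya cycle. By \eqref{eq:sol}, its solution has the same $w_j$ for $j\not\equiv i,i+1$ and the same $f$, and its $i$-th parameter is $-a_i$. By \eqref{eq:f} these data determine the solution, so it is $\bs_i(\bw|\ba)$.
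\end{proof}

\begin{thm}\label{thm:char}
Every normalized rational solution with shift $2k$ is given by \eqref{eq:sol} for some $(p,k)$ Maya cycle.
\end{thm}

\begin{proof}
We sort the $\lambda_j$, as in the usual reduction to the fundamental alcove of an affine Weyl group. By \eqref{eq:a} we may take the $\lambda_j$ to be integers. Consider the pairs $j<l$ with $\lambda_j>\lambda_l$, counted modulo $(j,l)\sim(j+p,l+p)$. There are finitely many, because $\lambda_{l+p}=\lambda_l+2k$ with $k>0$. If $a_i=\lambda_i-\lambda_{i+1}>0$, then $\bs_i$ lowers their number by one: it corrects the pairs in the class of $(i,i+1)$, and keeps the relative position of any other two terms.

Thus finitely many B\"acklund transformations lead to a solution with all $a_i\le0$. That solution is linear by Proposition~\ref{prop:rigid}, so it comes from a Maya cycle by Example~\ref{ex:linear}. Undoing the transformations and applying Lemma~\ref{lem:BT} at each step, we find that the original solution does too.
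\end{proof}

\section{Classification by oddly coloured sequences}\label{sec:class}

It remains to list the Maya cycles. We use the labels introduced in \cite{GGM}.

\begin{definition}
A \emph{$k$-coloured sequence} of length $p$ is a pair $(\bnu,C)$ with $\bnu=(\nu_0,\dots,\nu_{p-1})\in\Z^p$ and $C=(C_0,\dots,C_{p-1})\in\{0,\dots,k-1\}^p$. It is \emph{oddly coloured} if each of the $k$ colours $0,\dots,k-1$ appears in $C$ an odd number of times.
\end{definition}

Division with remainder,
\begin{equation}\label{eq:mu}
 \mu_i=k\nu_i+C_i,\qquad 0\le i<p,
\end{equation}
identifies $k$-coloured sequences with integer sequences $(\mu_i)_{i\in\Z}$ such that $\mu_{i+p}=\mu_i+k$. The next correspondence is derived in \cite{CGGM,GGM} from genus and interlacing, but a parity count is enough.

\begin{prop}\label{prop:colour}
The sequence $(\mu_i)$ is the flip sequence of a $(p,k)$ Maya cycle if and only if $(\bnu,C)$ is oddly coloured. The cycle is then unique, and is given by
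\begin{equation}\label{eq:Mi}
 M_i=\{m\in\Z:\ \mu_j=m\text{ for an odd number of indices }j<i\}.
\end{equation}
\end{prop}

\begin{proof}
Since $k>0$, each integer occurs finitely often among the $\mu_j$. In a Maya cycle, a given $m$ lies outside $M_j$ for all sufficiently negative $j$, and its membership changes exactly when $\mu_j=m$. This forces \eqref{eq:Mi}.

Conversely, the sets \eqref{eq:Mi} always satisfy $M_{i+1}=M_i\ominus\{\mu_i\}$ and $M_{i+p}=M_i+k$, so the only question is whether $M_0$ is a Maya diagram. For $x\in\Z$ and $0\le \gamma<k$, we have $kx+\gamma\in M_0$ exactly when the number of $j\in\{0,\dots,p-1\}$ with $C_j=\gamma$ and $\nu_j>x$ is odd. This fails for all large $x$. It holds for all sufficiently negative $x$ if and only if the colour $\gamma$ appears an odd number of times.
\end{proof}

An oddly coloured sequence is said to be in \emph{standard form} when its diagram $M_0$ is. We have now reached the main theorem of \cite{GGM}, with the scale made explicit as in Remark~\ref{rem:norm}.

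\begin{thm}[G\'omez-Ullate, Grandati, Milson]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For each $k\ge1$, formulas \eqref{eq:mu}, \eqref{eq:Mi} and \eqref{eq:sol} define a bijection from the oddly $k$-coloured sequences of length $2n+1$ in standard form onto the normalized rational solutions of the $(2n+1)$-cyclic dressing chain with shift $2k$.
\item[(ii)] Let $\Delta\ne0$, and fix square roots $\kappa_k$ of $\Delta/(2k)$. Every rational solution with shift $\Delta$ is obtained, through \textup{(i)} and the scaling \eqref{eq:scale} by $\kappa_k$, from exactly one $k\in\{1,3,\dots,2n+1\}$ and exactly one such sequence. In particular, the formulas
\[
 f_i(z)=\kappa_k\,(w_i+w_{i+1})(\kappa_kz),\qquad \alpha_i=\frac{\mu_{i+1}-\mu_i}{k},\qquad \kappa_k^2=-\frac1{2k},
\]
give each rational solution of the $A_{2n}$-\p\ system \eqref{eq:NY} exactly once.
\end{enumerate}
\end{thm}

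\begin{proof}
(i) By Proposition~\ref{prop:construct} and Theorem~\ref{thm:char}, formula \eqref{eq:sol} maps the translation classes of $(p,k)$ Maya cycles onto the normalized solutions with shift $2k$. This map is injective: the $a_i$ determine the flip sequence up to an additive integer, and by \eqref{eq:Mi} this determines the cycle up to translation. Each class contains exactly one cycle with $M_0$ in standard form. Proposition~\ref{prop:colour} matches these cycles with the oddly coloured sequences in standard form.

(ii) Proposition~\ref{prop:inf} assigns to each solution a scale-invariant integer $k$. Scaling by $\kappa_k$ is a bijection from the normalized solutions with shift $2k$ onto the solutions with shift $\Delta$ and this value of $k$. The system \eqref{eq:NY} is the case $\Delta=-1$.
\end{proof}

\begin{remark}
Maya cycles with $k<0$ are also allowed in \cite{GGM}. They correspond in the same way to the solutions with $w_i\sim\pm z$ and $\Delta=2k<0$. This follows from the case $k>0$ by the reversal $M_i\mapsto M_{-i}$, $w_i\mapsto-w_{-i-1}$, $a_i\mapsto-a_{-i-2}$.
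\end{remark}

The proof also yields the result of \cite[\S7]{GGM} on seed solutions, which is deduced there from the classification.

\begin{cor}
Every rational solution of \eqref{eq:NY} is obtained by B\"acklund transformations from a solution $f_i=\alpha_iz$ in which $k$ of the $\alpha_i$ equal $1/k$, the others vanish, and cyclically consecutive non-zero $\alpha_i$ are an odd distance apart.
\end{cor}

\begin{proof}
The sorting in the proof of Theorem~\ref{thm:char} ends at $w_i=\sigma_iz$ with $a_i=\sigma_i+\sigma_{i+1}\in\{0,-2\}$. If $i<j$ are consecutive indices with $a_i=a_j=-2$, then the signs $\sigma_{i+1},\dots,\sigma_j$ alternate, beginning and ending with $-1$. Hence $j-i$ is odd. Now rescale to $\Delta=-1$; scaling commutes with each $\bs_i$.
\end{proof}

\begin{example}
Take $p=k=3$, $\bnu=(0,0,0)$ and $C=(1,0,2)$. Then $(\mu_0,\dots,\mu_3)=(1,0,2,4)$, and \eqref{eq:Mi} gives $M_0=\Z_-$, $M_1=\Z_-\cup\{1\}$ and $M_2=\Z_-+2$. The solution is
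\[
 (\bw|\ba)=\Bigl(-z+\frac1z,\ -z-\frac1z,\ -z\ \Big|\ 2,-4,-4\Bigr).
\]
Here $(u_0,u_1,u_2)=(-3,1,-1)$, $(v_0,v_1,v_2)=(-1,3,1)$ and $(d_0,d_1,d_2)=(0,1,0)$. The sum rule reads $2\cdot24-4\cdot6-4\cdot6=0$. The only positive parameter is $a_0$, and $\bs_0$ produces the linear solution $(-z,-z,-z\,|\,{-2},-2,-2)$. In the variables of \eqref{eq:NY}, the solution we started from is
\[
 \Bigl(\frac z3,\ \frac z3-\frac1z,\ \frac z3+\frac1z\ \Big|\ -\frac13,\frac23,\frac23\Bigr).
\]
\end{example}

\section{Summary and outlook}\label{sec:summary}

The completeness of the list of rational solutions of the $A_{2n}$-\p\ system comes down to two facts: the inequality $m(m-1)\ge0$ for integer residues, and the telescoping identity \eqref{eq:sumrule}. Once the theorem is proved, the formula for $U_M$ shows that the integers $d_i$ in that identity are the degrees of the polynomials $H_{M_i}$.

The telescoping in Proposition~\ref{prop:sumrule} uses only the form of the expansions at infinity. The oddness of the period is needed to establish that form, in Proposition~\ref{prop:inf}, and to make the residues integers, in Lemma~\ref{lem:poles}. For even periods, which include the fifth \p\ equation, both steps would need a replacement, and we make no claim about that case.

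\begin{thebibliography}{99}

\bibitem{A93} V.~E. Adler, \emph{Recuttings of polygons}, Funct. Anal. Appl. \textbf{27} (1993), 141--143.

\bibitem{A94} V.~E. Adler, \emph{Nonlinear chains and Painlev\'e equations}, Physica D \textbf{73} (1994), 335--351.

\bibitem{CGGM} P.~A. Clarkson, D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Cyclic Maya diagrams and rational solutions of higher order Painlev\'e systems}, Stud. Appl. Math. \textbf{144} (2020), 357--385; arXiv:1811.09274.

\bibitem{Crum} M.~M. Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.

\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{Durfee} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Durfee rectangles and pseudo-Wronskian equivalences for Hermite polynomials}, Stud. Appl. Math. \textbf{141} (2018), 596--625.

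\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Complete classification of rational solutions of $A_{2n}$-Painlev\'e systems}, Adv. Math. \textbf{385} (2021), 107770; arXiv:2010.00076.

\bibitem{GM} A. Grigorev and E. Mukhin, \emph{Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions}, arXiv:2605.30164 (2026).

\bibitem{Ma} K. Matsuda, \emph{Rational solutions of the Noumi and Yamada system of type $A_4^{(1)}$}, J. Math. Phys. \textbf{53} (2012), 023504; arXiv:0708.0074.

\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163.

\bibitem{Mu} Y. Murata, \emph{Rational solutions of the second and the fourth Painlev\'e equations}, Funkcial. Ekvac. \textbf{28} (1985), 1--32.

\bibitem{NY} M. Noumi and Y. Yamada, \emph{Higher order Painlev\'e equations of type $A_l^{(1)}$}, Funkcial. Ekvac. \textbf{41} (1998), 483--503.

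\bibitem{O} A.~A. Oblomkov, \emph{Monodromy-free Schr\"odinger operators with quadratically increasing potentials}, Theoret. and Math. Phys. \textbf{121} (1999), 1574--1584.

\bibitem{V} A.~P. Veselov, \emph{On Stieltjes relations, Painlev\'e-IV hierarchy and complex monodromy}, J. Phys. A \textbf{34} (2001), 3511--3519; arXiv:math-ph/0012040.

\bibitem{VS} A.~P. Veselov and A.~B. Shabat, \emph{Dressing chains and the spectral theory of the Schr\"odinger operator}, Funct. Anal. Appl. \textbf{27} (1993), 81--96.

\end{thebibliography}

\end{document}
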